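\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{{\cal D}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Hyperscaling violation and shear quasinormal modes\\ for all $z>1$: diffusion, gap and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the hydrodynamic shear spectrum of hyperscaling violating Lifshitz black branes in Einstein-Maxwell-dilaton theory for all exponents $z>1$, $\theta<d_i$, with $d_i$ the number of boundary spatial dimensions. We impose Dirichlet conditions on a cutoff surface and prove that the spectrum converges as the cutoff is removed, with all modes damped at every nonzero momentum. For $z<d_i+2-\theta$ the gapless mode has the quartic dispersion found recently in Lifshitz theories, and we obtain it through order $q^6$. For $z=d_i+2-\theta$ the spectral problem factorizes exactly into two $AdS$ problems. The diffusion constant, previously thought to diverge logarithmically, is finite and nonzero. For $z>d_i+2-\theta$ the spectrum has a gap which is uniform in momentum. If one instead sets the usual holographic sources to zero, the shear sector is mode stable for $z<d_i+4-\theta$ and unstable for $z>d_i+4-\theta$.
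\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Hyperscaling violating Lifshitz (hvLif) black branes are among the simplest holographic models of nonrelativistic quantum critical matter. They solve Einstein-Maxwell-dilaton theories, and are labelled by a dynamical exponent $z$ and a hyperscaling violating exponent $\theta$. As in $AdS$ \cite{KS}, their shear quasinormal modes describe how transverse momentum relaxes in the dual theory.

Mukherjee and Narayan \cite{MN}, following the membrane paradigm studies \cite{KMN}, found a diffusive mode $\omega=-i\D q^2$ with $\D=r_0^{z-2}/(d_i+2-z-\theta)$, the horizon being at $r=1/r_0$. At $z=d_i+2-\theta$, the value realized by $AdS$ plane waves \cite{planewave}, their $\D$ grows as the logarithm of the cutoff. They asked whether this should be resummed, and left $z>d_i+2-\theta$ open.

Later work on $\theta=0$ changed this picture. Andrade and Pantelidou \cite{AP} found numerically, for $d_i=2,3$, that the mode with vanishing sources obeys $\omega=-i\D_4q^4$. All the modes they computed were stable. Liu, Wang and Wu \cite{LWW} derived the quartic law by matched expansions for $d_i=2$ and $1<z<2$, and left $z\geq2$ open. For the same exponents Liu and Wu \cite{LW} explained it through a dynamical boundary gauge field, with $\D_4=r_0^{z-4}/[2(z-1)(z+2)(6-z)]$. Master equations for general Einstein-Maxwell-scalar backgrounds are known \cite{JRR}, but stability of the vector sector was established there only in special cases.

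In this paper we treat all $z>1$ and all $n\equiv d_i-\theta>0$. There are two natural definitions of the quasinormal modes. One may fix the metric and gauge field at $r=r_c$ and send $r_c\to0$, which we call the Dirichlet limit. Or one may set the source coefficients in the boundary expansion to zero, which we call standard quantization. The two agree only for $z<n+2$. We prove the following classification, where ``stable'' means that every shear mode has $\im\omega<0$ at every real $q\neq0$.

\begin{center}
\begin{tabular}{c|c|c}
 & Dirichlet limit & standard quantization\\ \hline
$1<z<n+2$ & stable, $\omega\simeq-i\D_4q^4$ & the same spectrum\\
$z=n+2$ & stable, $\omega\simeq-i\D q^2$ & stable, $\omega\simeq-i\D_4q^4$\\
$n+2<z<n+4$ & $\im\omega\leq-\gamma T$ & stable, $\omega\simeq-i\D_4q^4$\\
$z=n+4$ & $\im\omega\leq-\gamma T$ & unstable at high $T$\\
$z>n+4$ & $\im\omega\leq-\gamma T$ & unstable, $\omega\simeq+i|\D_4|q^4$
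\end{tabular}
\end{center}

Here $\gamma>0$ depends only on $n$ and $z$, and
\be\label{main}
\D=\frac{r_0^{z-2}}{2(z-1)}\ ,\qquad
\D_4=\frac{r_0^{z-4}}{2(z-1)(n+z)(n+4-z)}\ .
\ee
The leading term in the first row extends the results of \cite{AP,LWW,LW}. To our knowledge the stability proof, the $q^6$ term, the exact solution at $z=n+2$, the gap and the instability are new. For the four-dimensional Lifshitz brane the two thresholds are $z=4$ and $z=6$.

In sec.~2 we derive these results, starting from the linearized equations of \cite{MN}. We also explain why the diffusion constant of \cite{MN,KMN} is not recovered when $z>1$. Sec.~3 discusses correlation functions and the viscosity. Appendix A constructs the solutions near the boundary, Appendix B evaluates the $q^6$ coefficient, and Appendix C proves the gap.

\section{Shear modes in hvLif theory}

The backgrounds are
\be
ds^2=r^{2\theta/d_i}\Big(-\frac{f\,dt^2}{r^{2z}}+\frac{dr^2}{r^2f}+\frac{d\vec x^{\,2}}{r^2}\Big),\qquad
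f=1-(r_0r)^m,\qquad A_t=\frac km\,\frac f{r^m}\ ,
\ee
with temperature $T=mr_0^z/4\pi$. The dilaton is real when $\theta\leq d_i(z-1)$, and is not perturbed in the shear sector. We use the abbreviations
\be
m=n+z,\quad \beta=2z-2,\quad \nu=m-\beta=n+2-z,\quad k=-\sqrt{\beta m},\quad w=r^{\nu-1}.
\ee
We set $r_0=1$. It is restored by $r\to r_0r$, $q\to q/r_0$, $\omega\to\omega/r_0^z$.

Consider perturbations $H_{ty}=h^y_t$, $H_{xy}=h^y_x$ and $a=a_y$ in radial gauge, proportional to $e^{-i\omega t+iqx}$. With $Z=\omega H_{xy}+qH_{ty}$, eqs.~(2.4)--(2.7) of \cite{MN} read
\be
\begin{gathered}
\Big(\frac{H_{ty}'}w-ka\Big)'=\frac{qZ}{wf}\ ,\qquad
(r^{1-m}fH_{xy}')'=-\frac{\omega Z}{wf}\ ,\\
q\,r^{1-m}fH_{xy}'+\omega\Big(\frac{H_{ty}'}w-ka\Big)=0\ ,\qquad
(r^2wfa')'+\Big(\frac{\omega^2r^{m+1}}f-q^2r^2w\Big)a=kH_{ty}'\ .
\end{gathered}
\ee
The constraint is solved by a master field $\Phi$, in the manner of Kodama and Ishibashi \cite{KI}:
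\be\label{Phi}
\frac{H_{ty}'}w-ka=q\Phi\ ,\qquad r^{1-m}fH_{xy}'=-\omega\Phi\ .
\ee
Put $\sigma=-i\omega$, $u=q\Phi+ka$ and $J=r^2wfa'$. The remaining equations form a first order system for $X=(\Phi,Z,a,J)$,
\be\label{sys}
\begin{aligned}
\Phi'&=\frac Z{wf}\ ,&\qquad Z'&=\frac{\sigma^2r^{m-1}}f\,\Phi+qwu\ ,\\
a'&=\frac J{r^2wf}\ ,& J'&=\Big(\frac{\sigma^2r^{m+1}}f+q^2r^2w\Big)a+kwu\ .
\end{aligned}
\ee
A solution determines $H_{ty},H_{xy}$ through \eqref{Phi}, up to the residual diffeomorphism $\delta y\propto e^{-i\omega t+iqx}$. The system is real, and is invariant under $(q,a,J)\to-(q,a,J)$.

A solution is ingoing if $X=f^{\sigma/m}\tilde X$ with $\tilde X$ analytic at $r=1$. Then
\be\label{hor}
\tilde Z(1)=-\sigma\tilde\Phi(1)\ ,\qquad \tilde J(1)=-\sigma\tilde a(1)\ .
\ee
Let $X^{(1)},X^{(2)}$ be the ingoing solutions with $(\tilde\Phi,\tilde a)=(1,0)$ and $(0,1)$ at the horizon, each divided by $(2\sigma/m)!$. This factor removes the poles of the Frobenius series, so both solutions are entire in $(\sigma,q)$.

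Up to the residual diffeomorphism, the Dirichlet conditions $H_{ty}=H_{xy}=a=0$ at $r=r_c$ are $Z=a=0$. The quasinormal frequencies at finite cutoff are therefore the zeros of
\be\label{det}
\Delta(r_c;\sigma,q)=\big(Z^{(1)}a^{(2)}-Z^{(2)}a^{(1)}\big)\big|_{r=r_c}\ .
\ee
This function is even in $q$, and real for real arguments.

All our stability statements follow from one identity. For real $q$, \eqref{sys} shows that $B=\bar\Phi Z+\bar aJ$ obeys
\be\label{energy}
\begin{gathered}
B'=Q+\sigma^2\,\frac{r^{m-1}}f\big(|\Phi|^2+r^2|a|^2\big)\ ,\\
Q=wf\big(|\Phi'|^2+r^2|a'|^2\big)+w|u|^2+q^2r^2w|a|^2\ \geq0\ .
\end{gathered}
\ee

\medskip\noindent{\bf Stability criterion.} {\it Let $q$ be real, $\re\sigma\geq0$ and $(\sigma,q)\neq(0,0)$. If $X$ is ingoing and $B$ tends to a real number $B_0\geq0$ at the outer end of the interval ($r=r_c$ or $r=0$), then $X=0$.}

\medskip
There are three cases. If $\re\sigma>0$, then $B$ vanishes at the horizon. Integrating \eqref{energy} for $X\neq0$ makes $\sigma^2$ real and nonpositive, which is impossible. If $\sigma$ is imaginary and nonzero, then $\im B$ is constant and hence zero. At the horizon $B=-\sigma(|\tilde\Phi|^2+|\tilde a|^2)$, so the horizon data vanish. If $\sigma=0$, integration gives $Q=0$. Since $q\neq0$, this gives $a=u=0$ and then $\Phi=0$.

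In particular the Dirichlet problem is stable at every finite cutoff.

\subsection{Without the gauge field: $z=1$}

We first recall the relativistic case, which will be needed at $z=n+2$. Here $k=0$ and $\nu=m$, and $\Phi$ decouples:
\be\label{adsshear}
r^{1-m}(r^{m-1}f\Phi')'=\Big(\frac{\sigma^2}f+q^2\Big)\Phi\ ,\qquad r^{m-1}\Phi'\to0\quad\text{as }r\to0\ .
\ee
For integer $m$ this is the shear problem of the $AdS_{m+1}$ black brane. Write $\sigma=-\Gamma$ and $\Phi=\psi\exp(\Gamma\int_0^rdr/f)$, with $\psi$ regular and $\psi(1)=1$. Then
\be
(r^{m-1}f\psi')'+\Gamma\big(2r^{m-1}\psi'+(m-1)r^{m-2}\psi\big)=q^2r^{m-1}\psi\ .
\ee
Integrating over $(0,1)$ gives $\Gamma\,[1+\int r^{m-1}\psi']=\frac{q^2}m[1-\int r^m\psi']$. At lowest order $\Gamma=q^2/m$ and $\psi'=-q^2(1-r)/(mf)$. Substituting back gives the known expansion (see \cite{BRSSS} for $m=4$)
\be\label{z1}
\Gamma=\frac{q^2}m+\frac{\kappa_m}{m^3}\,q^4+O(q^6)\ ,\qquad
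\kappa_m=\int_0^1\frac{1-v^{2/m}}{1-v}\,dv\ .
\ee

\subsection{General exponents: diffusion at finite cutoff}

From now on $z>1$. At $\sigma=q=0$ the gauge field obeys $La=0$, where
\be\label{L}
L=-\partial_r\,r^{\nu+1}f\,\partial_r+k^2r^{\nu-1}\ .
\ee
Up to normalization, the only solution regular at the horizon is
\be
u_0=\beta r^{-m}+\nu\ \geq\ m\ .
\ee
At $q=0$ the pairs $(\Phi,Z)$ and $(a,J)$ decouple, and $\tilde Z'=\sigma r^{m-1}(\tilde Z+\sigma\tilde\Phi)/f$. With \eqref{hor} this gives
\be\label{q0}
q=0:\qquad \Phi^{(1)}=1+O(\sigma),\quad Z^{(1)}=-\sigma+O(\sigma^2),\quad a^{(2)}=\frac{u_0}m+O(\sigma)\ .
\ee
Thus $\Delta=-\sigma u_0(r_c)/m+O(\sigma^2,q^2)$. By the implicit function theorem exactly one frequency tends to zero with $q$. It is given by a convergent real series $\sigma=-\D(r_c)q^2+O(q^4)$.

Normalize this mode so that $\Phi=1+O(q^2)$, and write $u=qu_1+O(q^3)$. At order $q$, \eqref{sys} gives $Lu_1=0$. Regularity and $a(r_c)=0$ then fix $u_1=u_0/u_0(r_c)$. At order $q^2$ we have $\tilde Z'=q^2wu_1$, with $\tilde Z(r_c)=0$ and $\tilde Z(1)=-\sigma$. Hence
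\be\label{Drc}
\D(r_c)=\int_{r_c}^1w\,u_1\,dr=\frac{r_c^{\,\nu}\,(1-r_c^m)}{2(z-1)+\nu\,r_c^m}\ .
\ee
This is the hvLif version of the running diffusion constant of \cite{BKLS}. At $z=1$ it tends to $1/4\pi T$ as $r_c\to0$. For $z>1$ it tends to zero, to a constant or to infinity, according as $z$ is below, at or above $n+2$.

Replacing $u_1$ by $1$ in \eqref{Drc} amounts to dropping $ka$ from $u$. The result $\int_{r_c}^1w\,dr$ is exactly the diffusion constant of \cite{MN,KMN}, including the logarithm. But $ka$ is of the same order as $q\Phi$. In \cite{MN} this term is absorbed into the variable ${\cal H}=Z-kq\int_{r_c}^rwa\,dr$, on which the ingoing form is imposed. The integral generically has a nonzero limit at the horizon, so this differs from the ingoing condition on $Z$ and $a$. Moreover the gauge field found there, $a\propto fr^{-m}$, does not vanish at the cutoff. A related objection to the order counting of \cite{MN} is made in \cite{LWW}.

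\subsection{Removing the cutoff}

Eq.~\eqref{Drc} takes $q\to0$ first. We now take $r_c\to0$ at fixed $q$ and $\sigma$. Appendix A constructs a basis of solutions, entire in $(\sigma,q)$, which behave as follows when $r\to0$:
\be\label{basis}
\begin{aligned}
X_E:&\quad a=r^{-m}(1+o(1)), && Z=-r^{-\beta}\big(kq/\beta+o(1)\big);\\
X_V:&\quad Z=1+o(1), && \Phi,a=O(r^{2-\nu}|\log r|^N),\quad J=o(1);\\
X_P:&\quad (\Phi,a)=(1,-q/k)+O(r^\delta), && Z,J=O(r^{\nu+\delta});\\
X_F:&\quad \Phi,a=O(r^\beta), && Z,J=O(r^m).
\end{aligned}
\ee
Here $N$ is a fixed integer and $\delta$ is any number with $0<\delta<\min(2,\beta)$. The estimates are uniform for bounded complex $(\sigma,q)$.

Write $X=\sum_Ac_AX_A$. In the dictionary of \cite{RS,LWW}, $c_E$ is the source for the energy flux and $c_F$ the response to it. Similarly $c_V$ is the gauge invariant source for momentum and stress, and $qc_P$ is the momentum density.

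The solution $X_P$ is chosen so that the expansion of
\be
Y=Z-\frac qk\,J
\ee
about $r=0$ has no constant term. This is automatic unless $z-n$ is a positive even integer. At those values it fixes the freedom to add $q^{z-n}X_V$ to $X_P$. For $z-n=4,6,\dots$ logarithms can appear in $Y$, and we write them as $\log(r/\ell)$ with a fixed length $\ell$.

Let $c_A^{(j)}$ be the coefficients of the ingoing solutions, and define
\be
\Delta_V=c_V^{(1)}c_E^{(2)}-c_V^{(2)}c_E^{(1)}\ ,\qquad
\Delta_P=c_P^{(1)}c_E^{(2)}-c_P^{(2)}c_E^{(1)}\ .
\ee
These functions are entire, real for real arguments, and even in $q$. By \eqref{q0},
\be\label{origin}
\Delta_V=-\frac\beta m\,\sigma+O(\sigma^2,q^2)\ ,\qquad \Delta_P=\frac\beta m+O(\sigma,q^2)\ .
\ee
The zeros of $\Delta_V-\lambda q^2\Delta_P$ are the quasinormal frequencies for the boundary conditions
\be\label{bc}
c_E=0\ ,\qquad c_V=\lambda\,q^2c_P\ .
\ee
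By standard quantization we mean $\lambda=0$. The value $\lambda=\infty$ means $c_E=c_P=0$, with frequencies given by the zeros of $\Delta_P$. It is analogous to the alternative condition studied for Einstein-Proca theory in \cite{AR}. In general $\lambda$ acts as a double-trace coupling for the momentum density, of dimension $(\text{length})^\nu$.

Now insert the expansions of $X^{(1)},X^{(2)}$ in \eqref{det}. By \eqref{basis},
\be
Z_Va_E-Z_Ea_V=r^{-m}(1+o(1))\ ,\qquad Z_Pa_E-Z_Ea_P=-r^{-\beta}\big(q^2/\beta+o(1)\big)\ ,
\ee
and the other four such combinations are bounded. Therefore
\be\label{limit}
\Delta(r_c)=r_c^{-m}\big(1+o(1)\big)\,\Delta_V-r_c^{-\beta}\Big(\frac{q^2}\beta+o(1)\Big)\Delta_P+O(1)\ .
\ee
After multiplication by $r_c^{\max(m,\beta)}$, this converges locally uniformly. Since $m-\beta=\nu$, the limit at $q\neq0$ is the problem \eqref{bc} with
\be\label{lam}
\lambda=0\quad(z<n+2),\qquad \lambda=\frac1{2(z-1)}\quad(z=n+2),\qquad \lambda=\infty\quad(z>n+2).
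\ee

The stability criterion applies to each of these problems.
\begin{itemize}
\item Let $\lambda=0$ and $\nu>-2$. Since also $\nu+\beta>0$, we can choose $\delta$ with $\nu+\delta>0$. Then $\Phi,a$ are bounded and $Z,J\to0$, so $B_0=0$.
\item Let $\nu=0$ and $0\leq\lambda<\infty$. Then $\Phi\to c_P$, $Z\to c_V$ and $\bar aJ\to0$, so $B_0=\lambda q^2|c_P|^2\geq0$.
\item Let $\nu<0$ and $\lambda=\infty$. Then $\Phi,a\to0$ and $Z,J$ are bounded, so $B_0=0$.
\end{itemize}
Thus {\it the Dirichlet limit is stable for all $z>1$, and standard quantization is stable for $1<z<n+4$.} In particular the limit of \eqref{limit} does not vanish identically. By Hurwitz's theorem, the frequencies at finite cutoff converge to its zeros, with multiplicity, in every bounded region of the frequency plane.

\subsection{The spectrum in the Dirichlet limit}

\noindent\underline{$\bm{z<d_i+2-\theta}$}:\ \ Here $\lambda=0$. We carry out the calculation for all $z>1$, since it is needed again in sec.~2.5.

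By \eqref{origin}, $\Delta_V$ has exactly one zero $\sigma=-\Gamma(q)$ near the origin, and $\Gamma$ is a convergent real series in $q^2$. The mode is
\be
X=\frac{c_E^{(2)}X^{(1)}-c_E^{(1)}X^{(2)}}{\Delta_P}=X_P+c_FX_F\ .
\ee
It is analytic in $q$ and equals $(1,0,0,0)$ at $q=0$. The fields $\Phi,Z,Y$ are even in $q$, and $a,J$ are odd.

The terms containing $u$ cancel in $Y'$. (A static relation of this kind is used in \cite{LW}.) For $\tilde Y=f^{-\sigma/m}Y$, eqs.~\eqref{sys} and \eqref{hor} give
\be\label{Yeq}
\begin{gathered}
\tilde Y'=\frac{\sigma r^{m-1}}f\Big[\tilde Y+\sigma\Big(\tilde\Phi-\frac qk\,r^2\tilde a\Big)\Big]-\frac{q^3}k\,r^{\nu+1}\tilde a\ ,\\
\tilde Y(1)=-\sigma\Big(\tilde\Phi(1)-\frac qk\,\tilde a(1)\Big)\ .
\end{gathered}
\ee
At the boundary $\tilde Y-Y=O(r^{m+\nu+\delta})\to0$. So $\tilde Y$ has no constant term there, at any order in $q$.

The right side of the differential equation is $O(q^4)$. The $q^2$ term of $\tilde Y$ is therefore constant, and so it vanishes. The horizon condition then gives $\sigma=O(q^4)$, and the first term of $\tilde Y'$ is $O(q^8)$.

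We need the other fields through order $q^3$, where $\sigma$ does not yet enter. At order $q$ we again have $Lu_1=0$, but now $u_1$ is bounded at $r=0$, so $u_1=0$. Then $J=O(q^3)$, $Z=O(q^4)$ and $\tilde\Phi=1+O(q^4)$. At order $q^3$ the gauge field equation gives
\be\label{b}
\tilde a=-\frac qk\big(1-q^2b+O(q^4)\big)\ ,\qquad Lb=r^{\nu+1}\ ,
\ee
with $b$ regular at the horizon and $b,\,rb'=O(r^\delta)$. Hence
\be\label{Yp}
\tilde Y'=\frac{q^4}{k^2}\,r^{\nu+1}(1-q^2b)+O(q^8)\ ,\qquad
\tilde Y(1)=\Gamma\Big(1+\frac{q^2}{k^2}\Big)+O(q^8)\ .
\ee
For $\nu>-2$ we integrate from $\tilde Y(0)=0$ and obtain
\be\label{disp}
\omega=-i\D_4q^4-i\D_6q^6+O(q^8)\ ,\qquad
\D_4=\frac1{k^2(\nu+2)}\ ,\qquad \D_6=-\frac{\D_4+I}{k^2}\ ,
\ee
where $I=\int_0^1r^{\nu+1}b\,dr$. This $\D_4$ is the one in \eqref{main}, and for $n=2$ it agrees with \cite{LW}. Appendix B shows that
\be\label{I}
I=\frac{2\,[S(\beta)-S(2)]}{(2-\beta)(2+\nu)}\ ,\qquad
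S(p)=\sum_{j=p,\,p+m,\,p+2m,\dots}\frac{j+\nu}{j(j+m)(j+\nu+2)}\ ,
\ee
with $I=-2S'(2)/(2+\nu)$ at $z=2$. For example, the $z=2$ Lifshitz brane in four dimensions has
\be
\omega=-\frac{i\,q^4}{32\,r_0^2}+i\,\frac{7\zeta(3)-2}{1024}\,\frac{q^6}{r_0^4}+O(q^8)\ .
\ee

\medskip
\noindent\underline{$\bm{z=d_i+2-\theta}$}:\ \ Here $\nu=0$ and $m=\beta=-k$, and the system decouples at all frequencies and momenta. Define
\be
{\cal T}=Z-qa\ ,\qquad {\cal V}=r^{-m}(q\Phi-mfa-J)\ ,\qquad K^2=q^2+\omega^2\ .
\ee
Differentiating with \eqref{sys} gives
\be\label{TV1}
r^{1-m}f\,{\cal T}'=q{\cal V}-K^2\Phi\ ,\qquad r^{m-1}f\,{\cal V}'=q{\cal T}+K^2r^ma\ .
\ee
Differentiating once more gives
\be\label{TV2}
r^{m-1}(r^{1-m}f{\cal T}')'=\Big(\frac{\sigma^2}f+K^2\Big){\cal T}\ ,\qquad
r^{1-m}(r^{m-1}f{\cal V}')'=\Big(\frac{\sigma^2}f+K^2\Big){\cal V}\ .
\ee
These are the massless scalar equation and the shear equation \eqref{adsshear} of the $AdS_{m+1}$ black brane, at momentum $K$.

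Let ${\cal T}_{\rm in},{\cal V}_{\rm in}$ be their ingoing solutions, normalized like the $X^{(j)}$. By \eqref{hor}, $X^{(1)}$ maps to $(-\sigma{\cal T}_{\rm in},\,q{\cal V}_{\rm in})$ and $X^{(2)}$ maps to $(-q{\cal T}_{\rm in},\,\sigma{\cal V}_{\rm in})$. The determinant of the pair $({\cal T},\,r^{m-1}f{\cal V}')$ on these two solutions is thus $K^2r^{m-1}f\,{\cal T}_{\rm in}{\cal V}_{\rm in}'$. By \eqref{TV1} it also equals $K^2r^m\Delta$. Cancelling $K^2$, and using continuity at $K=0$, we find
\be\label{factor}
\Delta(r_c;\sigma,q)=\frac{f(r_c)}{r_c}\ {\cal T}_{\rm in}(r_c)\ {\cal V}_{\rm in}'(r_c)\ .
\ee
So {\it the full spectrum is the union of the $AdS_{m+1}$ scalar and shear spectra, evaluated at $K^2=q^2+\omega^2$.} This holds at every cutoff and in the limit $r_c\to0$.

The first factor is nonzero at $\sigma=q=0$. The gapless mode therefore follows from \eqref{z1} with $q^2\to q^2-\Gamma^2$. Restoring $r_0$,
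\be\label{marg}
\omega=-i\,\frac{r_0^{z-2}}{m}\,q^2+i\,\frac{(1-\kappa_m)\,r_0^{z-4}}{m^3}\,q^4+O(q^6)\ ,\qquad m=2(z-1)\ .
\ee
The diffusion constant is finite, and there is no logarithm to resum. Its value agrees both with \eqref{Drc} and with \eqref{origin}, \eqref{lam}. For the $AdS_5$ plane wave, with $d_i=2$, $z=3$, $\theta=1$, we have $\D=r_0/4$ and $1-\kappa_4=2\log2-1$.

The variables ${\cal T},{\cal V}$ are suggested by the plane wave uplift \cite{planewave}. The identity
\be
-f(dt+d\chi)^2+d\chi^2=r^m(d\chi-fr^{-m}dt)^2-fr^{-m}dt^2
\ee
exhibits the background as a reduction of a neutral brane along $\chi$. A wave independent of $\chi$ at fixed $t$ has momentum $(q,\omega)$ in the $(x,\chi)$ plane of that brane's rest frame. The derivation of \eqref{factor} does not use the uplift, and holds for noninteger $m$ as well.

\medskip
\noindent\underline{$\bm{z>d_i+2-\theta}$}:\ \ The limiting frequencies are the zeros of $\Delta_P$. By \eqref{origin}, none of them tends to zero with $q$. Appendix C proves the stronger statement
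\be\label{gap}
\im\omega\leq-\gamma\,T\qquad\text{for all modes and all real }q\ ,
\ee
with $\gamma=\gamma(n,z)>0$. The divergence of \eqref{Drc} thus reflects the fact that the limits $q\to0$ and $r_c\to0$ do not commute. At fixed $q\neq0$ the spectrum has a finite limit, and that limit contains no hydrodynamic shear mode.

\subsection{Standard quantization at large $z$}

For $z\geq n+2$ we may still impose $\lambda=0$ directly, and \eqref{Yp} continues to hold.

\medskip
\noindent\underline{$\bm{z<d_i+4-\theta}$}:\ \ Here $\nu>-2$. The problem is stable by sec.~2.3, and \eqref{disp}, \eqref{I} hold unchanged.

\medskip
\noindent\underline{$\bm{z=d_i+4-\theta}$}:\ \ At order $q^4$, the solution of \eqref{Yp} without constant term is $\tilde Y=(q^4/k^2)\log(r/\ell)$. Hence
\be
\omega=-i\,\frac{r_0^{z-4}}{2(z-1)(n+z)}\,\log\Big(\frac1{r_0\ell}\Big)\,q^4+O(q^6)\ .
\ee
For any choice of $\ell$, long wavelengths are unstable once the temperature is high enough that $r_0\ell>1$.

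\medskip
\noindent\underline{$\bm{z>d_i+4-\theta}$}:\ \ At order $q^4$ we now have $\tilde Y=q^4r^{\nu+2}/[k^2(\nu+2)]$, with $\nu+2<0$. Hence
\be\label{unst}
\omega=+i\,\frac{r_0^{z-4}}{2(z-1)(n+z)(z-n-4)}\ q^4+O(q^6)\ .
\ee
The series for $\sigma$ is real and convergent. So {\it at every $T>0$ there is an exponentially growing mode for all sufficiently small $q\neq0$.} The freedom in defining $X_P$ at $z-n=6,8,\dots$ affects only terms of order $q^6$ and higher, and cannot remove it.

The growing mode has $H_{xy}=O(r^m)$ and $r^{z-1}H_{ty}=O(r^{n+1})$, so the metric perturbation decays at the boundary in an orthonormal frame. It evades the stability criterion because $a$ tends to a nonzero constant. The magnetic term $q^2\int r^{\nu+1}|a|^2dr$ in \eqref{energy} then diverges precisely when $z\geq n+4$.

\section{Correlation functions of the dual theory}

We use the usual prescription \cite{SS}, in which the retarded function is the ratio of response to source on an ingoing solution, up to contact terms. By \eqref{Phi}, the responses to $H_{xy}$ and $H_{ty}$ are proportional to $\omega\Phi$ and $q\Phi$. With the sign conventions of \cite{MN},
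\be
(G_{xy,xy},\ G_{ty,xy},\ G_{ty,ty})=-\frac{\cal R}{16\pi G_N}\,(\omega^2,\ \omega q,\ q^2)\ .
\ee
At finite cutoff, ${\cal R}=\Phi(r_c)/Z(r_c)$ on the ingoing solution with $a(r_c)=0$. For the boundary conditions \eqref{bc} with finite $\lambda$,
\be\label{R}
{\cal R}=\frac{\Delta_P}{\Delta_V-\lambda q^2\Delta_P}\ .
\ee
In both cases all poles are quasinormal frequencies, and not only the hydrodynamic one.

By \eqref{q0} and \eqref{origin}, ${\cal R}=-[1+O(\sigma,q^2)]/(\sigma+\Gamma(q))$ near the origin, where $\omega=-i\Gamma(q)$ is the gapless mode of the problem in question. Restoring $r_0$,
\be
G_{xy,xy}=\frac{r_0^n}{16\pi G_N}\ \frac{i\omega^2}{\omega+i\Gamma(q)}\ \big[1+O(\omega,q^2)\big]\ .
\ee
The Kubo formula gives $\eta=r_0^n/16\pi G_N$. With $s=r_0^n/4G_N$ we recover $\eta/s=1/4\pi$ for all $z$, in agreement with \cite{MN,IL}.

The regimes are distinguished instead by the static momentum susceptibility,
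\be
\chi_{PP}(q)=G_{ty,ty}(0,q)=\frac{\eta\,q^2}{\Gamma(q)}\,\big[1+O(q^2)\big]\ .
\ee
In the Dirichlet limit at $z=n+2$ it tends to the finite value $\eta/\D$, as in an ordinary fluid. In standard quantization it behaves as $\eta/(\D_4q^2)$, which extends the singular susceptibility of \cite{LW}. For $z>n+4$ it is negative. The instability \eqref{unst} thus comes from a negative susceptibility at positive viscosity.

\section{Discussion}

We have found two thresholds in the shear sector of hvLif black branes, and both have a simple scaling interpretation. The momentum density $P$ has dimension $n+1$, while a marginal operator has dimension $n+z$. The operator $P^2$ is therefore marginal at $z=n+2$. By \eqref{limit}, a Dirichlet cutoff induces it with coefficient $\lambda\simeq r_c^\nu/\beta$. This coupling disappears for $z<n+2$, gives ordinary diffusion at $z=n+2$, and drives the theory to the gapped quantization for $z>n+2$. The operator $(\partial P)^2$ is marginal at $z=n+4$. That is where a logarithm does appear, and where standard quantization loses stability.

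Our stability statements concern individual modes in the shear channel. We have not studied the sound channel or the decay of general initial data. The constant $\gamma$ in \eqref{gap} comes from a compactness argument and is not explicit. In sec.~3 we read off sources and responses from the boundary expansion, without constructing covariant counterterms. It would be interesting to find the endpoint of the instability, and to see whether the sound channel also factorizes at $z=d_i+2-\theta$.

\appendix

\section{Solutions near the boundary}

Let $\hat X=(\Phi,\,r^{2-\nu}Z,\,ra,\,r^{1-\nu}J)$ and $\xi=(qr,\,\sigma^2r^{2z},\,r^m)$, so that $f=1-\xi_3$. Then \eqref{sys} becomes $r\hat X'=A(\xi)\hat X$, with
\be
A=\begin{pmatrix}
0&1/f&0&0\\
\xi_1^2+\xi_2/f&2-\nu&k\xi_1&0\\
0&0&1&1/f\\
k\xi_1&0&k^2+\xi_1^2+\xi_2/f&1-\nu
\end{pmatrix}=\sum_\alpha A_\alpha\xi^\alpha\ .
\ee
The matrix $A_0$ is block diagonal. The upper block has eigenvalues $0$ and $2-\nu$, and the lower block has eigenvalues $1-m$ and $1+\beta$.

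We look for solutions $\hat X=r^\mu\sum_\alpha C_\alpha(\tau)\xi^\alpha$, where $\tau=\log(r/\ell)$ and the $C_\alpha$ are vectors of polynomials. They must obey
\be
(\partial_\tau+\mu+\alpha_1+2z\alpha_2+m\alpha_3-A_0)\,C_\alpha=\sum_{0\neq\alpha'\leq\alpha}A_{\alpha'}C_{\alpha-\alpha'}\ .
\ee
The constant matrix on the left is singular for only finitely many $\alpha$. For those $\alpha$ a polynomial solution still exists, with degree raised by at most two. For the others the degree is not raised. So all degrees are bounded by some $N$.

On polynomials of degree at most $N$, the inverses of the nonsingular operators are uniformly bounded. By induction, $\|C_\alpha\|$ is at most the corresponding Taylor coefficient of
\be
M'\Big(1-M\sum_{\alpha\neq0}\|A_\alpha\|\xi^\alpha\Big)^{-1}
\ee
for suitable constants $M,M'$. The series therefore converges for small $\xi$. That is, it converges for small $r$, uniformly for bounded $(\sigma,q)$. Continuing it with the differential equation gives a solution on $0<r<1$ which is entire in $(\sigma,q)$.

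By the symmetry of \eqref{sys}, we may take the terms with $\alpha_1$ even to lie in the same block as $C_0$, and those with $\alpha_1$ odd to lie in the other block. We take all coefficients real. The four leading terms are
\be
\begin{aligned}
\hat X_E&\simeq r^{1-m}\,(0,0,1,-m)\ ,&\qquad \hat X_V&\simeq r^{2-\nu}\,\big(\tfrac1{2-\nu},1,0,0\big)\ ,\\
\hat X_F&\simeq r^{1+\beta}\,(0,0,1,\beta)\ ,& \hat X_P&\simeq(1,0,0,0)\ ,
\end{aligned}
\ee
with $1/(2-\nu)$ replaced by $\tau$ if $\nu=2$. They are independent solutions of $r\hat X'=A_0\hat X$, so the four series form a basis. For $X_E$, the second component of $C_{(1,0,0)}$ is $-k/\beta$. This gives \eqref{basis} for $X_E$, $X_V$ and $X_F$.

For $X_P$, note that $(1,0,-\xi_1/k,0)$ solves the system up to terms divisible by $\xi_1^3$ or $\xi_2$. We may therefore take all further terms to be divisible by $\xi_1^3$ or $\xi_2$. By parity, those in the upper block contain $\xi_1^4$ or $\xi_2$, and are $O(r^{2+\delta})$. Those in the lower block contain $\xi_1^3$ or $\xi_1\xi_2$, and are $O(r^{1+\delta})$. This gives \eqref{basis} for $X_P$.

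Finally, $Y=r^{\nu-2}(\hat X_2-\xi_1\hat X_4/k)$, and $2-\nu=z-n$ is smaller than both $2z$ and $m$. On $X_P$, the only terms of $Y$ that do not vanish as $r\to0$ therefore come from $\xi_1^{2j}$ with $4\leq2j\leq z-n$. A constant term can occur only if $2j=z-n$, and it is then removed by adding a multiple of $q^{2j}X_V$. On $X_F$ we have $Y=O(r^m)$. The only remaining freedom in $X_P$ is to add a multiple of $X_F$, which does not change the conditions \eqref{bc}.

\section{The $q^6$ coefficient: details}

Let $\nu>-2$. For $j\geq\min(2,\beta)$ define $M_j=\int_0^1r^{j+\nu-1}b\,dr$, so that $I=M_2$. From \eqref{L},
\be
Lr^j=r^{\nu-1}\big[-(j-\beta)(j+m)\,r^j+j(j+\nu+m)\,r^{j+m}\big]\ .
\ee
Since $j+\nu>0$, integration by parts produces no boundary terms, and $\int b\,Lr^j=\int r^jLb=1/(j+\nu+2)$. In terms of $N_j=(j-\beta)(j+\nu)M_j/j$ this reads
\be
N_{j+m}-N_j=\frac{j+\nu}{j(j+m)(j+\nu+2)}\ .
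\ee
As $j\to\infty$ we have $N_j\to b(1)$, so $N_j=b(1)-S(j)$. Since $N_\beta=0$, it follows that $b(1)=S(\beta)$. Setting $j=2$ gives \eqref{I}. If $\beta=2$ we let $j\to2$ and use the continuity of $M_j$.

\section{The gap for $z>d_i+2-\theta$}

We use a multiplier transverse to the horizon, in the spirit of redshift estimates \cite{redshift}. Let $g=r^{1-z}f$, $p_1=n/2$ and $p_2=n/2+1$, and set
\be
\varphi=\exp\Big(\sigma\int_0^r\frac{dr}g\Big)\,\big(r^{p_1}\Phi,\ r^{p_2}a\big)\ .
\ee
For an ingoing solution $\varphi$ is smooth at the horizon. The system \eqref{sys} becomes
\be\label{EF}
-(g\varphi')'+2\sigma\varphi'+U\varphi=0\ ,\qquad
U=r^{-1-z}\begin{pmatrix}\rho^2+v_1&k\rho\\ k\rho&\rho^2+k^2+v_2\end{pmatrix},
\ee
where $\rho=qr$ and $v_j=p_j(p_j-z)-p_j(p_j+n)r^m$.

A mode with $c_E=c_P=0$ has $\varphi,\,r\varphi'=O(r^{z-n/2})$, by Appendix A. Multiply \eqref{EF} by $2\varphi'^\dagger$, take the real part and integrate. The boundary terms at $r=0$ are $O(r^{z-n-1})$ and vanish, leaving
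\be\label{mult}
\int_0^1\big[(4\,\re\sigma-g')|\varphi'|^2-\varphi^\dagger U'\varphi\big]dr+\varphi^\dagger U\varphi\big|_{r=1}=0\ .
\ee
We have $-g'\geq(z-1)r^{-z}$. Expanding $\int r^{-z}|\varphi'-\frac{z+1}{2r}\varphi|^2\geq0$ gives the Hardy inequality
\be
\int_0^1r^{-z}|\varphi'|^2dr\geq\frac{(z+1)^2}4\int_0^1r^{-z-2}|\varphi|^2dr\ .
\ee
This leads us to consider
\be
-U'+\frac{(z-1)(z+1)^2}{4\,r^{z+2}}=\frac{W(\rho)}{r^{z+2}}+(n-1)\,r^{n-2}\,{\rm diag}\big(p_j(p_j+n)\big)\ ,
\ee
where
\be
W=\begin{pmatrix}(z-1)\rho^2+(z+1)b_1&zk\rho\\ zk\rho&(z-1)\rho^2+(z+1)b_2\end{pmatrix},
\ee
with $b_1=\frac14[(z-n)^2-1]$ and $b_2=k^2+\frac14[(z-n-2)^2-1]$.

For $z>n+2$ we have $b_1>\frac34$, $b_2>k^2-\frac14$ and $k^2>4$. Hence $b_1+b_2>k^2$ and $b_1b_2>k^2/4$, which gives
\be
\det W\geq(z-1)^2\rho^4-k^2\rho^2+\tfrac14(z+1)^2k^2\ .
\ee
This quadratic in $\rho^2$ has negative discriminant, because $k^2=\beta m<4(z-1)^2<(z^2-1)^2$. So $W$ is positive definite for all real $\rho$. Since $W/\rho^2\to z-1$ at large $|\rho|$, we have $W\geq c_0(1+\rho^2)$ for some $c_0>0$.

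Now apply the Hardy inequality in \eqref{mult} to all but a small fraction of the gradient term, and use $r^{n-2}\leq r^{-z}$ and $1\leq r^{-z}$. We find positive constants $\gamma_0<m/2$, $c$ and $C$, depending only on $n$ and $z$, such that every mode with $\re\sigma\geq-\gamma_0$ obeys
\be\label{coer}
\begin{gathered}
c\,\|\varphi\|_*^2+c\,q^2\|\varphi\|^2+\varphi^\dagger U\varphi\big|_{r=1}\leq C\,\|\varphi\|^2\ ,\\
\|\varphi\|^2=\int_0^1r^{-z}|\varphi|^2dr\ ,\qquad \|\varphi\|_*^2=\|\varphi'\|^2+\|\varphi/r\|^2\ .
\end{gathered}
\ee
The matrix $U(1)$ is positive at large $|q|$. So there are no such modes once $|q|$ exceeds some $q_0$.

Suppose \eqref{gap} fails. By stability there is then a sequence of modes with $\re\sigma_j\to0$ and $|q_j|\leq q_0$. If a subsequence of the $\sigma_j$ is bounded, $\Delta_P$ has a zero with $q$ real and $\re\sigma=0$. The stability criterion excludes this away from $\sigma=q=0$, and \eqref{origin} excludes it there. Hence $|\sigma_j|\to\infty$.

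Normalize $\|\varphi_j\|=1$. For any $\epsilon>0$ we have $|\varphi(1)|^2\leq\epsilon\|\varphi'\|^2+C_\epsilon\|\varphi\|^2$, so \eqref{coer} bounds $\|\varphi_j\|_*$. A subsequence then converges uniformly on compact subsets of $(0,1]$. It also converges in the norm $\|\cdot\|$, since the region $r<\epsilon$ contributes at most $\epsilon^2\|\varphi_j\|_*^2$ to $\|\varphi_j\|^2$. The limit $\varphi$ therefore has $\|\varphi\|=1$.

Dividing \eqref{EF} by $\sigma_j$ and passing to the limit in the sense of distributions gives $\varphi'=0$. But a nonzero constant has infinite norm, because $z>1$. This contradiction proves \eqref{gap}.

\end{document}
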